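\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfq}{\mathbf{q}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\renewcommand{\labelenumi}{(\roman{enumi})}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Ass}[Thm]{Assumption}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf De Finetti's dividend problem without capital injections for Markov additive processes}
\end{center}
\begin{center}
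Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the maximization of dividends until ruin for a spectrally negative Markov additive process whose modulating component is an arbitrary right process.
For L\'evy processes, the theorems of Loeffen and of Loeffen and Renaud show that a barrier strategy is optimal when the L\'evy measure has a log-convex tail.
We determine how much of this survives modulation.
Suppose that every regime is obtained from one L\'evy martingale with a log-convex tail by a change of speed, a monotone thinning of the claims and the addition of a non-negative drift, and that a fraction $\beta\in[0,1]$ of the deficit is charged at ruin.
If $\beta=1$, a Markov-modulated barrier strategy is always optimal.
If $\beta<1$, it is optimal as soon as the value of the firm in excess of its cash is larger than $(1-\beta)e_*$, where $e_*$ is the limiting mean excess of the claims.
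This threshold is sharp: below it, every such martingale has a three-state counterexample.
In particular, Loeffen's theorem fails under regime switching, even for exponential claims and positive drifts.
For heavy-tailed claims the threshold is infinite, but barrier optimality returns at small discount rates, uniformly in the modulating process.
\end{abstract}

\section{Introduction}
This paper concerns de Finetti's optimal dividend problem \cite{DeF1957} for the additive component of a Markov additive process (MAP).
A firm may pay dividends at any time, receives no outside capital, and is closed when its capital becomes negative.
It maximizes the expected net present value (NPV) of the dividends minus a fraction $\beta\in[0,1]$ of the deficit at ruin.
The case $\beta=0$ is the original problem, and $\beta=1$ is the modification of Dickson and Waters \cite{DicWat2004}.
The drift, the volatility, the claims and the discount rate depend on an economic environment $Y$, which is a general right process.
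We ask when it is optimal to pay out exactly the capital above a barrier $\bfb(Y_t)$.

Without modulation this question is well understood.
Barrier strategies need not be optimal, as Azcue and Muler \cite{AzcMul2005} showed for gamma distributed claims.
Building on \cite{AvrPalPis2007}, Loeffen \cite{Loe2008} proved that they are optimal for every spectrally negative L\'evy process with a completely monotone L\'evy density.
This was extended to log-convex densities in \cite{KypRivSon2010}, and to log-convex tails and affine penalties at ruin in \cite{LoeRen2010}.
These proofs rest on the shape of the scale function.

With modulation, the general results are for the problem with compulsory capital injections.
That problem is concave, and modulated barriers are optimal without any condition on the shape of the jump distribution.
See \cite{NobPerYu2020} for finitely many regimes, and Noba \cite{Nob2026} for periodic dividends and a general right process $Y$.
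The latter paper names the problem of \cite{Loe2008} as a possible further use of its method.
The obstacle is that ruin destroys concavity, so that nothing obvious can be carried from one regime to the next.
For the problem with ruin, Sotomayor and Cadenillas \cite{SotCad2011} and Jiang and Pistorius \cite{JiaPis2012} treated Brownian motions with finitely many regimes.
It is shown in \cite{JiaPis2012} that modulated barriers are optimal if all drifts are positive, and that one negative drift can change the form of the solution.
Optimality of modulated barriers has also been asserted for finite-state jump-diffusions with exponential or completely monotone jump densities \cite{Jia2015,Jia2019}.
Renewal risk models, in which the modulating component is reset by each claim, are studied in \cite{Mia2026}.

Our results are as follows.
We assume that the regimes have a common envelope with a log-convex tail and are profitable relative to it (Assumption \ref{Ass}).
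Let $e_*$ be the limiting mean excess of the envelope.
Let $\varphi_*$ be the franchise value, that is, the amount by which the value of a well capitalized firm exceeds its cash in the worst state.
\begin{enumerate}
\item If $\beta=1$ or $\varphi_*>(1-\beta)e_*$, then the value function is concave and a Markov-modulated barrier strategy is optimal among all strategies (Theorem \ref{ThmMain}). No regularity of $Y$ or of the coefficients is required.
\item The constant $(1-\beta)e_*$ cannot be lowered for any envelope (Theorem \ref{ThmSharp}). The counterexamples have three communicating states and positive drifts, and they may have a Brownian part and exponential claims. Hence the conclusions of \cite{Jia2015,Jia2019} cannot hold under these hypotheses alone.
\item For Pareto, Weibull and similar heavy-tailed claims we have $e_*=\infty$. Nevertheless, if the drifts are bounded away from zero, a modulated barrier solves the original problem whenever the discount rates are scaled down far enough (Theorem \ref{ThmHeavy}).
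\end{enumerate}
The threshold compares what the shareholders lose at ruin with what limited liability saves them.
This trade-off is familiar in banking theory; see, e.g., \cite{Mar1984}.

From \cite{Nob2026} we take the idea of using dynamic programming (DP) between discrete dividend dates and then letting the mesh shrink, which avoids the generator of $Y$.
The new ingredient is a class of functions that the DP preserves in the presence of ruin.
It consists of the functions that are concave and, at the same time, superharmonic for the envelope martingale.
Concavity alone is not preserved, but the second property controls the convex term created by ruin.
The comparison behind this is a single sign change argument of the kind used in total positivity \cite{Kar1968}.

We do not treat upward jumps, environments that react to the claims or to the Brownian motion, or the boundary case $\varphi_*=(1-\beta)e_*>0$.
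For $\beta<1$ our theorem does not contain those of \cite{Loe2008,LoeRen2010}, since no threshold is needed when there is only one regime.

The paper is organized as follows.
Section \ref{SecPre} describes the model and the barrier strategies.
Section \ref{SecOpt} proves their optimality above the threshold.
Section \ref{SecBelow} studies what happens below it.
Two technical proofs are given in Appendix \ref{App}.

\section{Preliminaries}\label{SecPre}
\subsection{Markov additive process}
Let $Y$ be a right process without killing on a Radon space $E$, which is Markov with respect to a filtration $(\cF_t)$ satisfying the usual conditions.
The coefficients below are Borel functions; elsewhere, measurable means universally measurable.
Under $\bfP_{(x,y)}$ we have $Y_0=y$ and
\[
X_t=x+\int_0^t\mu(Y_s)\diff s+\int_0^t\sigma(Y_s)\diff W_s-\int_0^t\!\!\int_0^\infty z\,\big(N(\diff s,\diff z)-\nu(Y_s,z)\diff s\,\diff z\big).
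\]
Here $W$ and $N$ are adapted.
In the right-continuous filtration $(\cH_t)$ generated by $(\cF_t)$ and the whole path of $Y$, the process $W$ is a Brownian motion and $N$ is a point process with compensator $\nu(Y_s,z)\diff s\,\diff z$.
Thus $X$ has independent increments given $Y$, and $(X,Y)$ is a MAP.
The points of $N$ are called claims, and $\mu(y)$ is the mean drift in state $y$.
The following assumption is in force throughout.

\begin{Ass}\label{Ass}
The function $\mu$ is bounded.
There exist $\sigma_*\ge0$, a density $\nu_*$ on $(0,\infty)$ with $\int(z\wedge z^2)\nu_*(z)\diff z<\infty$, a bounded function $a:E\to[0,\infty)$ and a function $\theta:E\times(0,\infty)\to[0,1]$ with the following properties.
\begin{enumerate}
\item The tail $\bar\nu_*(x):=\int_x^\infty\nu_*(z)\diff z$ is log-convex on $(0,\infty)$ or identically zero.
\item $\sigma(y)^2=a(y)\sigma_*^2$ and $\nu(y,z)=a(y)\theta(y,z)\nu_*(z)$, and $\theta(y,\cdot)$ is non-increasing.
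\item $\mu_0(y):=\mu(y)-a(y)\int_0^\infty z(1-\theta(y,z))\nu_*(z)\diff z\ge0$.
\end{enumerate}
\end{Ass}

The \emph{envelope} is the spectrally negative L\'evy martingale $Z$ with Gaussian coefficient $\sigma_*$ and claim density $\nu_*$.
In state $y$, the process $X$ behaves like $Z$ run at speed $a(y)$, except that a claim of size $z$ is cancelled with probability $1-\theta(y,z)$ and the drift $\mu_0(y)$ is added.
If $\theta\equiv1$, then (iii) is the net profit condition $\mu\ge0$.

We take $\nu_*$ right-continuous. If $\nu_*\ne0$, then $\nu_*$ and the hazard rate $\nu_*/\bar\nu_*$ are positive and non-increasing.
We put
\[
k(x):=\int_x^\infty\bar\nu_*(z)\diff z,\qquad
e_*:=\sup_{x>0}\frac{k(x)}{\bar\nu_*(x)}=\lim_{x\to\infty}\frac{\bar\nu_*(x)}{\nu_*(x)}\in(0,\infty],
\]
and $e_*:=0$ if $\nu_*=0$.
We also write $\bar a:=\sup a$, $\bar\mu:=\sup\mu$ and $m(\eta):=\bar a\int_\eta^\infty z\nu_*(z)\diff z$.

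\subsection{Optimal dividend problem}
Fix $\beta\in[0,1]$ and put $\kappa:=1-\beta$, with the convention $\kappa e_*=0$ when $\kappa=0$.
Fix $\bfq:E\to[q,\bar q]$ with $0<q\le\bar q<\infty$, and put $\frq(t):=\int_0^t\bfq(Y_s)\diff s$.

A \emph{strategy} is a non-decreasing, c\`adl\`ag, $(\cF_t)$-adapted process $L$ with $L_{0-}=0$ and $\Delta L_t\le(X_t-L_{t-})^+$.
We associate with it
\[
U_t:=X_t-L_t,\qquad \tau:=\inf\{t\ge0:U_t<0\},\qquad I_t:=\{U_s\ge0\text{ for all }s\le t\}.
\]
For $x\ge0$ and $y\in E$, the expected NPV and the value function are
\[
v_L(x,y):=\bfE_{(x,y)}\Big[\int_{[0,\tau]}e^{-\frq(t)}\diff L_t+\beta e^{-\frq(\tau)}U_\tau\Big],\qquad V(x,y):=\sup_Lv_L(x,y),
\]
where the second term is zero on $\{\tau=\infty\}$.
A strategy is \emph{optimal} if it attains $V(x,y)$ for all $(x,y)$.
The \emph{franchise value} is
\[
\varphi_*:=\sup_{x\ge0}\,\inf_{y\in E}\,\big(V(x,y)-x\big).
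\]

We record some bounds valid for all strategies.
We have $U_\tau\le0$. If $U_\tau<0$, then $\Delta L_\tau=0$ and a claim of size at least $|U_\tau|$ occurs at $\tau$.
Separating the claims larger than $\eta>0$, we get
\begin{equation}\label{deficit}
\bfE\big[|U_\tau|;I_t^c\big]\le\eta\,\bfP(I_t^c)+t\,m(\eta),\qquad
\bfE\big[e^{-\frq(\tau)}|U_\tau|\big]\le\eta+\frac{m(\eta)}q,
\end{equation}
and the same holds conditionally on $\cH_0$.
Moreover, $L_{t\wedge\tau}\le\sup_{s\le t}X_s$, so that
\begin{equation}\label{divbound}
\bfE_{(x,y)}\Big[\int_{[0,\tau]}e^{-\frq(t)}\diff L_t\Big]\le x+C .
\end{equation}
Here and in Section \ref{SecOpt}, $C$ denotes constants that depend only on the envelope and on $\bar a,\bar\mu,q,\bar q$.

\subsection{Markov-modulated reflection}
For a measurable function $\bfb:E\to[0,\infty]$, the \emph{Markov-modulated barrier strategy} $L^\bfb$ is defined by
\[
\Lambda_t:=\esssup_{s\in[0,t]}\,\big(X_s-\bfb(Y_s)\big)^+,\qquad L^\bfb_t:=\Lambda_{t+},
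\]
where the essential supremum refers to Lebesgue measure.
The process $\Lambda$ is left-continuous. If $L^\bfb$ jumps at $t$, then $L^\bfb_t\le X_t$ by the right-continuity of $X$.
Hence $L^\bfb$ is a strategy.
If $t\mapsto\bfb(Y_t)$ is right-continuous, for example if $E$ is finite, then $L^\bfb_t=\sup_{s\le t}(X_s-\bfb(Y_s))^+$ is the usual reflection.

\section{Optimality of Markov-modulated barrier strategies}\label{SecOpt}
We begin with the main result and some explicit cases.
A prime denotes the right derivative in $x$.

\begin{Thm}\label{ThmMain}
Suppose that $\kappa e_*=0$ or $\varphi_*>\kappa e_*$.
Then $V(\cdot,y)$ is continuous and concave on $[0,\infty)$ for every $y\in E$, the function
\[
\bfb(y):=\inf\{x\ge0:V'(x,y)\le1\}
\]
is bounded and measurable, and $L^\bfb$ is optimal.
\end{Thm}

\begin{Cor}\label{Cor}
A Markov-modulated barrier strategy is optimal in each of the following cases, whatever the process $Y$ is.
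\begin{enumerate}
\item $\beta=1$.
\item There are no claims, $\mu$ and $\sigma$ are bounded, and $\mu\ge0$.
\item $\beta=0$, and $X$ is a Cox risk process with bounded premium rate $c(y)$, bounded claim intensity $\lambda(y)$ and a fixed claim distribution with log-convex tail and limiting hazard rate $\alpha>0$, where
\begin{equation}\label{cox}
\inf_{y\in E}\frac{c(y)}{\lambda(y)+\bfq(y)}>\frac1\alpha .
\end{equation}
\item As in (iii), except that the claims in state $y$ are exponential with rate $\alpha(y)\ge\alpha$, and $\lambda(y)\alpha(y)\le c(y)\alpha^2$.
\end{enumerate}
\end{Cor}
\begin{proof}
In (i) and (ii) we have $\kappa e_*=0$.
In (iii), take the claim density for $\nu_*$, with $a=\lambda$ and $\theta\equiv1$. The mean claim is at most $e_*=1/\alpha$, so $\mu\ge0$.
In (iv), take $\nu_*(z)=\alpha^2e^{-\alpha z}$ and $a=c$, so that $\mu_0=0$.
In both cases, paying out the premiums until the first claim shows that $V(0,y)$ is at least the infimum in \eqref{cox}.
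\end{proof}

The proof of Theorem \ref{ThmMain} has three steps.
\begin{itemize}
\item[\textbf{Step 1}] We construct a class $\Gamma$ of concave functions that is preserved by the motion of $X$ up to ruin and, above the threshold, by discounting and dividend payments.
\item[\textbf{Step 2}] We run the DP with mesh $\delta$ inside $\Gamma$ and obtain an approximate upper bound for $V$.
\item[\textbf{Step 3}] We let $\delta\downarrow0$ and show that $L^\bfb$ attains the limit.
\end{itemize}
Write $\id(x)=x$.
Unless stated otherwise, a function $f$ of the capital is extended by $f(x)=\beta x$ for $x<0$.
For $\rho\in(0,1)$, discounting by $\rho$ combined with the best immediate dividend gives
\[
D_\rho f(x):=x+\max_{0\le z\le x}\big(\rho f(z)-z\big),\qquad x\ge0 .
\]

\medskip
\textbf{Step 1.}
We first work on the lattice $h\bZ$, where $h>0$; there the maximum in $D_\rho$ is over lattice points.
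For $j\ge1$ and $y\in E$, define
\begin{align*}
p_j&:=\int_{jh}^{(j+1)h}\nu_*(z)\diff z+\frac{\sigma_*^2}{2h^2}1_{\{j=1\}},& p_+&:=\sum_{j\ge1}jp_j,\\
p^y_j&:=\int_{jh}^{(j+1)h}\nu(y,z)\diff z+\frac{\sigma(y)^2}{2h^2}1_{\{j=1\}},& p^y_+&:=a(y)p_++\frac{\mu_0(y)}h .
\end{align*}
Let
\[
\cG f(x):=p_+\big(f(x+h)-f(x)\big)+\sum_{j\ge1}p_j\big(f(x-jh)-f(x)\big),
\]
and define $\cG^y$ in the same way with the rates $p^y$.
Then $\cG\,\id=0$, while $\mu^h(y):=\cG^y\id$ lies in $[0,\mu(y)]$ and tends to $\mu(y)$ as $h\downarrow0$.

Let $\Gamma_h$ be the set of functions $f$ on $h\bZ$ such that
\begin{enumerate}
\item $f(x)=\beta x$ for $x\le0$;
\item on $\{0,h,2h,\dots\}$, the function $f-\id$ is concave and bounded;
\item $\cG f(x)\le0$ for $x>0$.
\end{enumerate}
By (i) and (ii), $f-\id$ is non-negative and non-decreasing on $\{0,h,2h,\dots\}$.
For a constant $\lambda$ larger than all the total jump rates, put $Q^yf:=f+\lambda^{-1}\cG^yf$.
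Let $P^yf(x):=Q^yf(x)$ for $x>0$ and $P^yf(x):=f(x)$ for $x\le0$.
The next lemma is the core of the paper.

\begin{Lem}\label{LemLattice}
\begin{enumerate}
\item If $\lambda$ is large enough, then $P^y\Gamma_h\subset\Gamma_h$ for all $y\in E$.
\item If $f\in\Gamma_h$ and $\max_{x\ge0}(\rho f(x)-x)\ge\kappa e_*$, then $D_\rho f\in\Gamma_h$.
If $c\ge\kappa e_*$, then the function equal to $x+c$ for $x>0$ and to $\beta x$ for $x\le0$ belongs to $\Gamma_h$.
\end{enumerate}
\end{Lem}
\begin{proof}
(i) Let $f\in\Gamma_h$. Clearly $P^yf-\id$ is bounded on the positive lattice points.
We index the point $ih$ by $i\in\bZ$ and put $F:=f-\beta\,\id$, so that $F(i)=0$ for $i\le0$ and $F(1)\ge0$. Then
\begin{equation}\label{decomp}
P^yf=\beta\,\id+\lambda^{-1}\beta\mu^h(y)1_{\{i\ge1\}}+\tilde F,\qquad \tilde F:=Q^yF-\lambda^{-1}p^y_+F(1)1_{\{i=0\}} .
\end{equation}
The first two terms are concave on $\{i\ge0\}$ and satisfy condition (iii) of $\Gamma_h$. It remains to prove these two properties for $\tilde F$.

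We have $\cG F\le p_+F(1)1_{\{i=0\}}$ on $\bZ$.
The operator $Q^y$ is positive and commutes with $\cG$.
Hence, for $i\ge1$,
\[
\cG\tilde F(i)=Q^y\cG F(i)-\lambda^{-1}p^y_+F(1)p_i\le\lambda^{-1}F(1)\big(p_+p^y_i-p^y_+p_i\big)\le0,
\]
because $p^y_i\le a(y)p_i$ and $p^y_+\ge a(y)p_+$.

For concavity, put $\zeta(i):=2F(i)-F(i-1)-F(i+1)$ and define $\tilde\zeta$ likewise from $\tilde F$.
Then $\zeta(i)\ge0$ for $i\ge1$, $\zeta(0)=-F(1)$, and $\zeta(i)=0$ for $i<0$.
With $p^y_0:=\lambda-p^y_+-\sum_{j\ge1}p^y_j$, we obtain from \eqref{decomp} that
\begin{equation}\label{second}
\lambda\tilde\zeta(i)=p^y_+\zeta(i+1)+\sum_{j=0}^ip^y_j\zeta(i-j)+p^y_+F(1)1_{\{i=1\}},\qquad i\ge1 .
\end{equation}
The only term that can be negative is $p^y_i\zeta(0)$.
For $i=1$ it is offset by the last term, since $p^y_1\le p^y_+$.
For $i\ge2$ it vanishes if $\nu_*=0$.
So let $\nu_*\ne0$, and put $k_j:=\sum_{l>j}(l-j)p_l>0$ for $j\ge0$.
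Since $k_0=p_+$ and $k_{j-1}-2k_j+k_{j+1}=p_j$ for $j\ge1$, summation by parts gives
\begin{equation}\label{parts}
\sum_{j=0}^ik_j\zeta(i-j)=-\cG F(i)\ge0,\qquad i\ge1 .
\end{equation}

We claim that $p^y_j/k_j$ is non-increasing in $j\ge0$.
Put $w_j:=\bar\nu_*(jh)$.
Apart from the Gaussian term, which only increases $p_1$, we have
\[
\frac{p_j}{k_j}=\frac{w_j/w_{j+1}-1}{\sum_{l>j}w_l/w_{j+1}},\qquad j\ge1 .
\]
By log-convexity, the numerator is non-increasing and the denominator is non-decreasing.
The ratio $p^y_j/p_j$ is non-increasing because $\theta(y,\cdot)$ is non-increasing and at most $1$.
Finally, $p^y_0/k_0\ge p^y_1/k_1$ for all $y$ if $\lambda$ is large.
This proves the claim.
As $\zeta(i-j)\ge0$ for $j<i$, the claim and \eqref{parts} yield
\[
\sum_{j=0}^ip^y_j\zeta(i-j)\ge\frac{p^y_i}{k_i}\sum_{j=0}^ik_j\zeta(i-j)\ge0 .
\]
By \eqref{second}, $\tilde F$ is concave on $\{i\ge0\}$.

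(ii) Let $c$ be the maximum of $\rho f-\id$ over $x\ge0$, and let $x^*$ be the smallest maximizer.
Then $g:=D_\rho f$ equals $\rho f$ on $[0,x^*]$ and $\id+c$ on $[x^*,\infty)$, so it satisfies conditions (i) and (ii) of $\Gamma_h$.
If $0<x<x^*$, then $g\le\rho f$ on $(-\infty,x+h]$ with equality at $x$, and hence $\cG g(x)\le\rho\,\cG f(x)\le0$.
Now let $x=ih\ge x^*$ with $i\ge1$.
The function $g-\id$ is at most $c$ at positive points, equals $c$ at $x$, and equals $\kappa|z|$ at $z\le0$. Therefore
\[
\cG g(x)\le\sum_{j\ge i}p_j\big(\kappa(j-i)h-c\big)\le\kappa k(x)-c\,\bar\nu_*(x)\le0 .
\]
The same estimate proves the last assertion.
\end{proof}

Let $\Gamma$ be the set of continuous functions $f$ on $[0,\infty)$, with $f-\id$ bounded, for which there exist $f_n\in\Gamma_{1/n}$ whose linear interpolations converge to $f$ pointwise on $(0,\infty)$.
Every $f\in\Gamma$ is concave on $[0,\infty)$ and satisfies $f\ge\id$ and $f'\ge1$ there.

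Fix $s>0$, a path of $Y$ and $g\in\Gamma$.
For $t\in[0,s]$ and $x\ge0$, start $X$ from $x$ at time $t$ and define
\begin{equation}\label{defu}
u(t,x):=\bfE\Big[g(X_s)1_{\{\inf_{[t,s]}X\ge0\}}+\beta X_{\tau_0}1_{\{\inf_{[t,s]}X<0\}}\,\Big|\,Y\Big],
\end{equation}
where $\tau_0:=\inf\{r\ge t:X_r<0\}$.

\begin{Lem}\label{LemGamma}
\begin{enumerate}
\item $\Gamma$ is closed under uniform limits, and under averages of functions $f$ for which $f-\id$ is uniformly bounded.
\item If $c\ge\kappa e_*$, then $\id+c\in\Gamma$.
If $f\in\Gamma$, and either $\kappa e_*=0$ or $\sup_{x\ge0}(\rho f(x)-x)>\kappa e_*$, then $D_\rho f\in\Gamma$.
\item $u(t,\cdot)\in\Gamma$ for every $t\in[0,s]$.
\end{enumerate}
\end{Lem}
This follows from Lemma \ref{LemLattice} by a passage to the limit, which is carried out in Appendix \ref{App}.

\medskip
\textbf{Step 2.}
From now on we assume the hypothesis of Theorem \ref{ThmMain}, so that $\kappa e_*<\infty$. Put
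\begin{equation}\label{Phi}
\Phi:=e^{\bar q}(1+\kappa e_*)+\frac{\bar\mu+m(1)}{1-e^{-q}},\qquad
\omega(\delta):=\bar q\inf_{\eta>0}\big(\eta+\delta m(\eta)\big).
\end{equation}
Note that $\omega(\delta)\to0$ as $\delta\downarrow0$.
Let $0<s\le\delta\le1$.
For a measurable function $f$ on $[0,\infty)\times E$, continuous in $x$ and with $f-\id$ bounded, define
\[
\cV_sf(x,y):=\bfE_{(x,y)}\Big[g(X_s)1_{\{\inf_{[0,s]}X\ge0\}}+\beta X_{\tau_0}1_{\{\inf_{[0,s]}X<0\}}\Big],\qquad g:=D_{e^{-\frq(s)}}f(\cdot,Y_s).
\]
We call $f$ \emph{good} if $\id\le f\le\id+\Phi$ and $D_\rho f(\cdot,y)\in\Gamma$ for all $y\in E$ and $\rho\in[e^{-\bar q\delta},1)$.
The next lemma shows that, for a good terminal value, paying between the dates gains almost nothing over $\cV_s$.

\begin{Lem}\label{LemStep}
Let $f$ be good. Then $\cV_sf(\cdot,y)\in\Gamma$ and $\cV_sf\le\id+\Phi$.
For every strategy and every $t\ge0$, we have on $I_t$
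\begin{multline}\label{onestep}
\bfE\Big[\int_{(t,(t+s)\wedge\tau]}e^{-\frq(r)}\diff L_r+\beta e^{-\frq(\tau)}U_\tau1_{I_{t+s}^c}+e^{-\frq(t+s)}f(U_{t+s},Y_{t+s})1_{I_{t+s}}\,\Big|\,\cF_t\Big]\\
\le e^{-\frq(t)}\big(\cV_sf(U_t,Y_t)+\delta\omega(\delta)\big).
\end{multline}
\end{Lem}
\begin{proof}
Given $Y$, the function $g$ is a fixed element of $\Gamma$, and $\cV_sf(\cdot,y)$ is the average of the functions $u(0,\cdot)$ in \eqref{defu}.
So it lies in $\Gamma$ by Lemma \ref{LemGamma}, once we have a uniform bound.
We have $g\le\id+e^{-qs}\Phi$ and $e^{-qs}\Phi\ge1$.
Writing $\beta X_{\tau_0}=X_{\tau_0}+\kappa|X_{\tau_0}|$, and using optional stopping and \eqref{deficit} with $\eta=1$, we get
\begin{equation}\label{ubound}
u(t,x)-x\le(\bar\mu+m(1))s+e^{-qs}\Phi\le\Phi,\qquad t\in[0,s],\ x\ge0 .
\end{equation}

By the Markov property of $Y$, the proof of \eqref{onestep} is the same for all $t$, so let $t=0$.
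Removing the discount factor increases the first term, and by \eqref{deficit} it changes the expectation of the second by at most $\delta\omega(\delta)$.
Also $e^{-\frq(s)}f(\cdot,Y_s)\le g$ on $[0,\infty)$.
Hence it suffices to prove that
\begin{equation}\label{early}
\bfE\big[L_{s\wedge\tau}-L_0+g(U_s)1_{I_s}+\beta U_\tau1_{I_s^c}\,\big|\,\cH_0\big]\le u(0,U_0).
\end{equation}
Let $L^n$ agree with $L$ at the times $js/n$ and be constant in between. Put $U^n:=X-L^n\ge U$ and $S:=s\wedge\tau$.
By the strong Markov property of $X$ given $Y$, the conditional mean of $u(t\wedge S,U^n_{t\wedge S})$ changes only through the payments.
Almost surely no claim occurs at a time $js/n$, so each payment up to $S$ leaves a non-negative capital.
Since $u'\ge1$ on $[0,\infty)$, it lowers $u$ by at least the amount paid. Thus
\[
\bfE\big[L^n_S-L_0+u(S,U^n_S)\,\big|\,\cH_0\big]\le u(0,U_0).
\]
On $I_s$ we have $L^n_S+u(S,U^n_S)=L_s+g(U_s)$.
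On $I_s^c$ we use $u(t,x)\ge\max(x,\beta x)$.
If $U_\tau=0$, then $L^n_\tau+u(\tau,U^n_\tau)\ge X_\tau=L_\tau$.
If $U_\tau<0$, then $L^n_\tau+u(\tau,U^n_\tau)\ge L^n_\tau+\beta U_\tau$, and $L^n_\tau\to L_\tau$ because $\Delta L_\tau=0$.
Fatou's lemma gives \eqref{early}.
\end{proof}

\begin{Lem}\label{LemFix}
Let $\delta$ be small enough. Then the functions $f_0:=\id+\Phi$ and $f_{n+1}:=\cV_\delta f_n$ are good and converge uniformly to a good function $f^\delta$.
It satisfies $f^\delta(\cdot,y)\in\Gamma$, $\cV_\delta f^\delta=f^\delta$ and
\begin{equation}\label{upper}
V\le\cV_sf^\delta+C\omega(\delta),\qquad s\in(0,\delta].
\end{equation}
\end{Lem}
\begin{proof}
The function $f_0$ is good, since $D_\rho f_0=\id+\rho\Phi$. By Lemma \ref{LemStep}, $\cV_\delta f_0\le f_0$.
Suppose that $f_0,\dots,f_n$ are good.
Apply \eqref{onestep} on consecutive intervals of lengths $s,\delta,\delta,\dots$ with the terminal values $f_n,f_{n-1},\dots,f_0,f_0,\dots$, and add the inequalities.
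The errors sum to at most $C\omega(\delta)$, and the last terminal value is non-negative.
Since $(\cV_sf_n)'\ge1$, a payment at time $0$ does not increase the bound. Hence
\begin{equation}\label{uppern}
V\le\cV_sf_n+C\omega(\delta).
\end{equation}
In particular, $f_{n+1}\ge V-C\omega(\delta)$.

If $\kappa e_*=0$, then $f_{n+1}$ is good by Lemmas \ref{LemGamma} and \ref{LemStep}.
Otherwise, fix $x_0$ and $c>\kappa e_*$ with $V(x_0,y)\ge x_0+c$ for all $y$. For $\rho\in[e^{-\bar q\delta},1)$,
\[
\rho f_{n+1}(x_0,y)-x_0\ge e^{-\bar q\delta}(x_0+c)-C\omega(\delta)-x_0>\kappa e_*,
\]
provided that $\delta$ is below a bound which does not depend on $n$ or $y$.
So $f_{n+1}$ is again good.
The operator $\cV_\delta$ contracts the supremum norm by the factor $e^{-q\delta}$, so $f_n$ converges uniformly to a fixed point $f^\delta$.
We obtain \eqref{upper} from \eqref{uppern}, and the preceding argument shows that $f^\delta$ is good.
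\end{proof}

For $B>0$, define
\[
\gamma(B):=\frac{16}{B^3}\Big(\sigma_*^2+\int_0^\infty\min(z^2,2Bz)\nu_*(z)\diff z\Big)+\nu_*(B/4).
\]
Since $\nu_*$ is non-increasing and $\int_1^\infty z\nu_*(z)\diff z<\infty$, we have $B^2\gamma(B)\to0$ as $B\to\infty$.

\begin{Lem}\label{LemSlope}
If $\bar a\Phi\gamma(B)\le q$, then $(f^\delta)'(x,y)\le e^{q\delta}$ for all $x\ge B$ and $y\in E$.
\end{Lem}
The proof is in Appendix \ref{App}. We fix such a $B$.

\medskip
\textbf{Step 3.}
We now estimate the strategies that pay only on a grid.

\begin{proof}[Proof of Theorem \ref{ThmMain}]
(1) We first prove that $f^\delta\to V$.
Let $t_0:=0$ and $t_k:=s+(k-1)\delta$ for $k\ge1$, and let $L$ pay only at $t_1,t_2,\dots$.
Put
\[
\chi_k(z):=e^{\frq(t_{k-1})-\frq(t_k)}f^\delta(z,Y_{t_k})-z,\qquad
\ell_k:=\max_{0\le z\le U_{t_k}+\Delta L_{t_k}}\chi_k(z)-\chi_k(U_{t_k})\quad\text{on }I_{t_k},
\]
and $\ell_k:=0$ on $I_{t_k}^c$.
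We iterate the identity $\cV_\delta f^\delta=f^\delta$.
The remainder after $n$ steps is at most $\bfE[e^{-qt_n}(X_{t_n}^++\Phi)]$, which tends to $0$. Therefore
\begin{align}
\cV_sf^\delta(x,y)&=\bfE_{(x,y)}\sum_{k\ge1}e^{-\frq(t_{k-1})}\Big((\Delta L_{t_k}+\ell_k)1_{I_{t_k}}+\beta U_\tau1_{I_{t_{k-1}}\setminus I_{t_k}}\Big)\notag\\
&\le v_L(x,y)+C(1+x)\delta+\bfE_{(x,y)}\sum_{k\ge1}e^{-\frq(t_{k-1})}\ell_k,\label{lower}
\end{align}
where we used \eqref{divbound} and $U_\tau\le0$.
Paying down to the smallest maximizer of the concave function $\chi_k$ makes every $\ell_k$ zero.
With $s=\delta$, \eqref{upper} and \eqref{lower} give
\[
-C\omega(\delta)\le f^\delta(x,y)-V(x,y)\le C(1+x)\delta .
\]
Hence $V$ is measurable, and $V(\cdot,y)$ is continuous and concave with $V'\ge1$.
By Lemma \ref{LemSlope}, $\bfb\le B$.

(2) Next we show that the barrier $\bfb$ is nearly optimal on a randomly shifted grid. Put
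\[
\eta_\delta:=\delta+\Big(\sup_{x\le B+1,\ y\in E}|f^\delta-V|(x,y)\Big)^{1/2},\qquad
\bfb^\delta(y):=\inf\{x\ge0:(f^\delta)'(x,y)\le e^{\bar q\delta}\}.
\]
Then $\eta_\delta\to0$. By concavity, $\liminf_{\delta\downarrow0}\bfb^\delta(y)\ge\bfb(y)$ for every $y$.
Since $V'=1$ beyond $\bfb$, concavity also gives $(f^\delta)'\le1+2\eta_\delta$ beyond $\bfb+\eta_\delta$, as soon as $\eta_\delta\le1$.
Consider the strategy
\[
L^\delta_t:=\max_{k\ge1,\ t_k\le t}\big(X_{t_k}-\bfb(Y_{t_k})-\eta_\delta\big)^+ ,
\]
where $\max\varnothing=0$.
The function $\chi_k$ increases on $[0,\bfb^\delta(Y_{t_k})]$. Its slope is at least $-\bar q\delta$ everywhere, and at most $2\eta_\delta$ beyond $\bfb(Y_{t_k})+\eta_\delta$. Thus, on $I_{t_k}$,
\[
\ell_k\le\bar q\delta\,(\bfb+\eta_\delta-\bfb^\delta)^+(Y_{t_k})+2\eta_\delta\Delta L^\delta_{t_k}.
\]
Now let $s=\delta\xi$, where $\xi$ is an independent uniform variable on $(0,1]$.
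After averaging over $\xi$, the last term of \eqref{lower} is at most
\[
C\int_0^\infty e^{-qt}\,\bfE_{(x,y)}\big[(\bfb+\eta_\delta-\bfb^\delta)^+(Y_t)\big]\diff t+C(1+x)\eta_\delta ,
\]
which tends to $0$ by dominated convergence.
If we include the average over $\xi$ in $v_{L^\delta}$, then \eqref{upper} and \eqref{lower} give
\begin{equation}\label{nearopt}
V(x,y)\le\liminf_{\delta\downarrow0}v_{L^\delta}(x,y).
\end{equation}

(3) Finally we pass to $L^\bfb$.
We have $(X_t-\bfb(Y_t))^+\le L^\bfb_t$ for Lebesgue-a.e.\ $t$, and each $t_k$ has a density. Hence $L^\delta\le L^\bfb$ almost surely.
By the Lebesgue density theorem, a set of positive measure meets the shifted grid with probability tending to $1$.
So $L^\delta_t\to\Lambda_t$ in probability for each $t>0$.
Along a subsequence, almost surely, $L^\delta_t\to L^\bfb_t$ at every continuity point of $L^\bfb$.

Let $U,\tau$ correspond to $L^\bfb$, and $U^\delta,\tau^\delta$ to $L^\delta$. Then $\tau^\delta\ge\tau$.
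If $\tau<\infty$, then by right-continuity $U$ is negative at continuity points of $L^\bfb$ arbitrarily close to $\tau$. Hence $\tau^\delta\to\tau$.
It follows that
\[
\int_{[0,\tau^\delta]}e^{-\frq(t)}\diff L^\delta_t\le\int_0^\infty\bfq(Y_t)e^{-\frq(t)}L^\bfb_{t\wedge\tau^\delta}\diff t\longrightarrow\int_{[0,\tau]}e^{-\frq(t)}\diff L^\bfb_t ,
\]
and these variables are dominated by $\bar q\int_0^\infty e^{-qt}\sup_{r\le t}X_r\,\diff t$.
If $U_\tau<0$, then $L^\bfb$ is continuous at $\tau$, so $U^\delta_\tau\to U_\tau$ and eventually $\tau^\delta=\tau$.
Otherwise the penalty term of $L^\bfb$ is zero, while that of $L^\delta$ is non-positive.
By Fatou's lemma, $\limsup v_{L^\delta}(x,y)\le v_{L^\bfb}(x,y)$ along the subsequence.
Together with \eqref{nearopt}, this shows that $L^\bfb$ is optimal.
\end{proof}

\section{Barrier strategies below the threshold}\label{SecBelow}
\subsection{Sharpness of the threshold}
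The next theorem shows that the constant $\kappa e_*$ is the right one for every envelope, even if only the drift and the discount rate are modulated.

\begin{Thm}\label{ThmSharp}
Let $\beta<1$, and let $Z$ be any envelope with $\nu_*\ne0$.
For every $c<\kappa e_*$ there exist an irreducible Markov chain $Y$ on $\{0,1,2\}$ and positive functions $\mu$ and $\bfq$ such that, for $X_t=x+Z_t+\int_0^t\mu(Y_s)\diff s$, we have $\varphi_*>c$ and no Markov-modulated barrier strategy is optimal.
\end{Thm}

In the example, state $0$ is short-lived.
It is usually followed by state $2$, where the firm is worth less than $\kappa e_*$ beyond its cash, and rarely by state $1$, where a large capital is very valuable.
A moderate capital is then better paid out before a claim takes it, whereas a large capital should be kept.

\begin{proof}
For any strategy and any stopping time $S\le\tau$, integration by parts gives
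\begin{equation}\label{ibp}
\bfE\Big[\int_{[0,S]}e^{-\frq(t)}\diff L_t+e^{-\frq(S)}U_S\Big]=x+\bfE\int_0^Se^{-\frq(t)}\big(\mu(Y_t)-\bfq(Y_t)U_t\big)\diff t .
\end{equation}
Fix $c'\in(c\vee0,\kappa e_*)$ and put $\Psi:=\kappa k-c'\bar\nu_*$.
This function is continuous on $(0,\infty)$, is positive at some $x_0>0$, and tends to $0$ at infinity.
Since $k(x)\le\eta\bar\nu_*(x)+k(\eta)$ for all $x,\eta>0$, it is bounded above by $M:=\kappa k(c'/\kappa)$.
Choose $x_1>x_0$ and $\varepsilon>0$ with $\Psi(x_1)+3\varepsilon<\Psi(x_0)$, and put $x_*:=x_1+1$.

For the moment let the states $1$ and $2$ be absorbing, and put $G_i(x):=V(x,i)-x$.
These functions are non-decreasing, because any part of the capital can be paid at once.
They are bounded by \eqref{ibp} and \eqref{deficit}, and they are non-negative by \eqref{ibp} applied to the barrier $0$.

(1) \emph{State $1$.}
By \eqref{ibp}, and by \eqref{deficit} with large $\eta$,
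\[
\limsup_{\bfq(1)\downarrow0}\bfq(1)G_1(x_*)\le\mu(1)\,\bfP\big(x_*+Z_t+\mu(1)t\ge0\text{ for all }t\big).
\]
The probability tends to $0$ as $\mu(1)\downarrow0$, because $Z$ oscillates.
On the other hand, paying at rate $\mu(1)/2$ shows that $\liminf_{\bfq(1)\downarrow0}\bfq(1)G_1(x_2)\ge\mu(1)/4$ for all large $x_2$.
We can therefore choose, in this order, $\mu(1)$, $x_2>x_*$, $\bfq(1)$ and $r_1>0$ such that, with $x_3:=x_2+1$,
\[
r_1G_1(x_*)\le\varepsilon,\qquad r_1G_1(x_2)\ge M+4\varepsilon,\qquad G_1(x_2)>c',\qquad\Psi(x_3)\ge-\varepsilon .
\]

(2) \emph{State $2$.}
Let $\mu(2):=c'\bfq(2)$ and let $\bfq(2)\to\infty$.
By \eqref{ibp} and \eqref{deficit}, $\sup G_2\le c'+o(1)$.
Paying down to a small positive level and then paying at rate $\mu(2)$ shows that $G_2(x)\to c'$ for every $x>0$.

(3) \emph{State $0$.}
Let $\bfq(0):=\varepsilon/x_3$ and $\mu(0):=(\bfq(0)+r_1)c'$.
Let $Y$ jump from $0$ to $1$ at rate $r_1$ and to $2$ at rate $r_2$, and put $R:=\bfq(0)+r_1+r_2$.
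Suppose that $L$ is used in state $0$ and is followed by the best continuation.
By \eqref{ibp} and the compensation formula, the expected NPV minus the initial capital is
\[
\bfE\int_0^\tau e^{-Rt}\big(\mu(0)-\bfq(0)U_t+\kappa k(U_t)+r_1G_1(U_t)+r_2G_2(U_t)\big)\diff t ,
\]
where $U$ and $\tau$ are computed with $Y$ frozen at $0$.
If $G_2$ is replaced by $c'$, this becomes $c'+J(L)/R$, where
\[
J(L):=R\,\bfE\int_0^\tau e^{-Rt}\big(\kappa k(U_t)-\bfq(0)U_t+r_1G_1(U_t)\big)\diff t-c'R\,\bfE\big[e^{-R\tau}\big].
\]

First let $L\equiv0$ and $x>0$.
For $\eta\in(0,x)$ we have $\bfP(X_t<\eta)/t\to\bar\nu_*(x-\eta)$ as $t\downarrow0$, by the small-time behavior of L\'evy processes \cite[Corollary 8.9]{Sat1999}.
The strong Markov property gives $\bfP(\tau\le t)\le(1+o(1))\bfP(X_t<\eta)$.
Hence $\limsup_{R\to\infty}R\,\bfE[e^{-R\tau}]\le\bar\nu_*(x)$, and by Fatou's lemma
\[
\liminf_{R\to\infty}J(0)\ge\Psi(x)-\bfq(0)x+r_1G_1(x-).
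\]
So, in the limit, the value $M+2\varepsilon$ of $J$ can be reached from $x_3$.
The value $\Psi(x_0)-\varepsilon$ can be reached from $x_1$, by first paying $x_1-x_0$.

For any strategy, $\bfE[e^{-R\tau}]\ge\bfE\int_0^\tau e^{-Rt}\bar\nu_*(U_t)\diff t$, and therefore
\[
J(L)\le R\,\bfE\int_0^\tau e^{-Rt}(\Psi+r_1G_1)(U_t)\diff t .
\]
Consider a barrier strategy $L^\bfb$.
If $\bfb(0)\le x_*$, then $J(L^\bfb)\le M+\varepsilon$ from $x_3$.
If $\bfb(0)>x_*$ and we start from $x_1$, then $U=X$ until $X$ exceeds $x_*$.
Since $\Psi+r_1G_1$ is bounded above, it follows that $\limsup_{R\to\infty}J(L^\bfb)\le\Psi(x_1)+\varepsilon$, uniformly in $\bfb$.

(4) Fix $r_2$ so large that, with $G_2$ replaced by $c'$, every barrier strategy loses at least $\varepsilon/(2R)$ at $(x_1,0)$ or at $(x_3,0)$, and $J(0)>0$ from $x_3$.
By (2), for large $\bfq(2)$ the loss in the actual model is at least $\varepsilon/(3R)$, and $V(x_3,i)-x_3>c$ for $i=0,1,2$.
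Finally, let $Y$ return to $0$ from $1$ and $2$ at a rate $r_0>0$.
This affects a strategy only after the first return time $T$.
By \eqref{deficit} and \eqref{divbound}, its expected NPV changes by at most a constant times $\bfE[e^{-qT}(1+X_T^+)]$, which tends to $0$ with $r_0$.
For small $r_0$, both conclusions therefore remain true.
\end{proof}

\subsection{Heavy tails and small discount rates}
When $e_*=\infty$, Theorem \ref{ThmSharp} shows that no lower bound on $\varphi_*$ is enough for de Finetti's original problem.
However, for $\beta=0$ the sizes of the claims that exceed the highest barrier do not matter.
This leads to the following result.

\begin{Thm}\label{ThmHeavy}
Let $\beta=0$ and $\underline\mu:=\inf\mu>0$. Suppose that $\nu_*\ne0$ and
\[
\liminf_{z\to\infty}\frac{z\nu_*(z)}{\bar\nu_*(z)}>0 .
\]
Then there exists $\varepsilon_0>0$ such that the conclusions of Theorem \ref{ThmMain} hold for the discount rate $\varepsilon\bfq$ whenever $0<\varepsilon\le\varepsilon_0$.
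The number $\varepsilon_0$ depends only on the envelope and on $\bar a,\underline\mu,\bar\mu,q,\bar q$, and not on $Y$.
\end{Thm}
\begin{proof}
(1) Choose $\eta$ with $m(\eta)\le\underline\mu/8$.
The sum of the claims larger than $\eta$ is stochastically dominated by a compound Poisson process with claim density $\bar a\nu_*1_{(\eta,\infty)}$.
The Brownian part and the compensated smaller claims form a square-integrable martingale with bounded variance rate.
By the law of large numbers, and by Doob's inequality on dyadic time intervals, there is $x_0$, independent of $Y$ and $y$, such that
\[
\bfP_{(x_0,y)}\big(X_t\ge\underline\mu t/2\text{ for all }t\big)\ge\tfrac12 .
\]
Paying at rate $\underline\mu/2$, we find that $\varphi_*\ge\underline\mu/(4\varepsilon\bar q)-x_0$.

(2) Let $B:=c_0/\varepsilon$ and $\alpha:=\nu_*(B)/\bar\nu_*(B)$.
By hypothesis, we can fix $c_0>0$ so small that $1/\alpha\le\underline\mu/(8\varepsilon\bar q)$ for all small $\varepsilon$.
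Define a new envelope with the same $\sigma_*$, whose tail equals $\bar\nu_*(z)$ for $z\le B$ and $\bar\nu_*(B)e^{-\alpha(z-B)}$ for $z>B$.
This tail is log-convex, is at most $\bar\nu_*$, and has limiting mean excess $1/\alpha$.
The new claim measure is the image of the old one under an increasing bijection $T$ of $(0,\infty)$, with $T(z)=z$ for $z\le B$ and $B<T(z)\le z$ for $z>B$.

Let $\tilde X$ be obtained from $X$ by reducing each claim $z$ to $T(z)$.
It satisfies Assumption \ref{Ass} with the new envelope and the thinning function $\theta(y,T^{-1}(\cdot))$, because its mean drift is at least $\mu$ and the integral in (iii) has not increased.
Its mean drift is at most $\bar\mu+m(1)$ once $B\ge1$.
Since $\beta=0$, its value function satisfies $\tilde V\ge V$.
By (1), Theorem \ref{ThmMain} applies to $\tilde X$ for small $\varepsilon$, and it gives an optimal barrier $\bfb$.

(3) For $\tilde X$, the constant in \eqref{Phi} is $O(1/\varepsilon)$.
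The quantity $\gamma(B)$ does not increase when we pass to the new envelope, and $\gamma(B)=o(\varepsilon^2)$.
So the condition $\bar a\Phi\gamma(B)\le\varepsilon q$ of Lemma \ref{LemSlope} holds for small $\varepsilon$, and then $\bfb\le B$.

Apply the barrier $\bfb$ to both $X$ and $\tilde X$.
The two controlled processes coincide and stay at or below $B$ until the first claim larger than $B$, which ruins both.
Hence the expected NPV of $L^\bfb$ for $X$ equals $\tilde V\ge V$.
Thus $V=\tilde V$, and $L^\bfb$ is optimal.
\end{proof}

\appendix
\section{Proofs of two lemmas in Section \ref{SecOpt}}\label{App}
\begin{proof}[Proof of Lemma \ref{LemGamma}]
For concave functions on $(0,\infty)$, convergence to finite limits on a dense set implies locally uniform convergence. We use this fact repeatedly.

(i) The set $\Gamma$ is convex.
By a diagonal argument, it contains every continuous $f$ with $f-\id$ bounded that is a pointwise limit on $(0,\infty)$ of elements of $\Gamma$.
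An average as in the statement is continuous, and by the law of large numbers at rational points it is such a limit of finite convex combinations.

(ii) Let $f_n\in\Gamma_{1/n}$ converge to $f$.
For large $n$, the hypothesis of Lemma \ref{LemLattice}(ii) holds for $f_n$; when $\kappa e_*=0$, it holds because $f_n(0)=0$.
Moreover, $D_\rho f_n\to D_\rho f$ on $(0,\infty)$, since the functions $f_n$ are non-decreasing and $f$ is continuous at $0$.
Both assertions now follow from Lemma \ref{LemLattice}(ii).

(iii) Let $g_h\in\Gamma_h$, $h=1/n$, converge to $g$.
Let $X^h$ be the chain on $h\bZ$ with generator $\cG^{Y_r}$ at time $r\in[t,s]$, started from $x$, and let $\tau^h$ be its entrance time into $(-\infty,0]$.
Put $u_h(x):=\bfE[g_h(X^h_{s\wedge\tau^h})]$.
The chain can be built by applying the kernels $Q^{Y_r}$ at the points of a Poisson process of rate $\lambda$.
So $u_h$ is a mixture of functions $P^{y_1}\cdots P^{y_l}g_h$, and these lie in $\Gamma_h$ by Lemma \ref{LemLattice}(i).
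Each factor raises the bound on $f-\id$ by at most a constant, and $l$ is Poisson distributed. Hence $u_h\in\Gamma_h$.

We couple $X^h$, started from $h\lceil x/h\rceil$, with $X$ as follows.
Round each claim down to $h\bZ$.
Approximate the Brownian part uniformly by a symmetric walk, using Donsker's theorem and the Skorokhod representation.
Generate the remaining upward steps independently.
The compensated rounding errors and the compensated upward steps are martingales with variance rates at most
\[
\bar a\int_0^\infty(z\wedge h)^2\nu_*(z)\diff z\qquad\text{and}\qquad h\big(m(h)+\bar\mu\big),
\]
both of which tend to $0$.
Also $\mu^h\to\mu$ boundedly.
Therefore $\sup_{[t,s]}|X^h-X|\to0$ in $L^1$.

Fix a path of the increments of $X$.
For all but countably many $x$, the following three statements hold: $\inf_{[t,s]}X\ne0$; the monotone map $x\mapsto\tau_0\wedge s$ is continuous at $x$; and $X_{r-}\ne0$ at every jump time $r$.
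Take such an $x$ and suppose that $X^h\to X$ uniformly.
If the infimum is positive, then eventually $\tau^h>s$, and $g_h(X^h_s)\to g(X_s)$.
If it is negative, then $\tau^h\to\tau_0$, and eventually $\tau^h\ge\tau_0$ when $X$ jumps at $\tau_0$. Hence $X^h_{\tau^h}\to X_{\tau_0}$.
By concavity, the functions $|g_h|$ have a common linear bound.
By Fubini's theorem and uniform integrability, $u_h(h\lceil x/h\rceil)\to u(t,x)$ for Lebesgue-a.e.\ $x>0$.

The integrand in \eqref{defu} is right-continuous in $x\ge0$, and so is $u(t,\cdot)$.
It follows that the interpolations of $u_h$ converge to $u(t,\cdot)$ on all of $(0,\infty)$, and that $u(t,\cdot)$ is continuous on $[0,\infty)$.
Finally, $u(t,\cdot)-\id$ is bounded by optional stopping and \eqref{deficit}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemSlope}]
Let $\psi(x):=16\Phi B^{-3}((B-x)^+)^2$ for $x\ge0$, extended affinely to a $C^1$ function on the real line.
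It is convex and non-increasing, and $\psi\ge4\Phi/B$ on $(-\infty,B/2]$.
We prove by induction that the functions of Lemma \ref{LemFix} satisfy
\begin{equation}\label{slope}
f_n'\le e^{q\delta}(1+\psi)\quad\text{on }[B/4,\infty)\times E .
\end{equation}
Letting $n\to\infty$ then proves the lemma. The case $n=0$ is clear.

Assume \eqref{slope} and condition on $Y$.
The function $g=D_{e^{-\frq(\delta)}}f_n(\cdot,Y_\delta)$ satisfies $g'\le1+\psi$ on $[B/4,\infty)$.
Let $u$ be as in \eqref{defu} with $s=\delta$. For $\eta>0$ and real $z$, put
\[
d(t,z):=\frac{u(t,z+\eta)-u(t,z)}\eta-1 .
\]
By \eqref{ubound}, $u(t,\cdot)-\id$ is concave and non-decreasing on $[0,\infty)$ with values in $[0,\Phi]$, and it equals $\kappa|z|$ for $z<0$. Hence
\[
d(t,z)\le\frac{4\Phi}B\le\psi(z)\quad\text{for }z\in[B/4,B/2],\qquad\int_{-\infty}^\infty d(t,z)^+\diff z\le\Phi .
\]

Start $X$ from $x\ge B/2$, and let $S:=\delta\wedge\inf\{t:X_t<B/2\}$.
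The strong Markov property, applied to $X$ and to $X+\eta$, gives $d(0,x)=\bfE[d(S,X_S)]$.
On $\{X_S\ge B/4\}$ we have $d(S,X_S)\le\psi(X_S)$.
The event $\{X_S<B/4\}$ requires a claim larger than $B/4$, and the density of such claims is at most $\bar a\nu_*(B/4)$.
By the compensation formula, this event contributes at most $\delta\bar a\nu_*(B/4)\Phi$.

Since $\mu\psi'\le0$, $|\psi'|\le32\Phi B^{-2}$ and $\psi''\le32\Phi B^{-3}$, It\^o's formula gives
\[
\bfE[\psi(X_S)]\le\psi(x)+\frac{16\,\delta\bar a\Phi}{B^3}\Big(\sigma_*^2+\int_0^\infty\min(z^2,2Bz)\nu_*(z)\diff z\Big).
\]
Altogether, $d(0,x)\le\psi(x)+\delta\bar a\Phi\gamma(B)\le\psi(x)+q\delta$ for all $x\ge B/4$.
Averaging over $Y$ and letting $\eta\downarrow0$, we obtain \eqref{slope} for $n+1$.
\end{proof}

\end{document}
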